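# Emergence of equilibrium thermodynamic properties in weakly entangled quantum pure states at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

A typical member of the Random Pure State Ensemble reproduces the thermodynamics of a macroscopic body, but it is thermal from the outset and its preparation takes an exponentially long time. For statistical ensembles of easily prepared states, thermalization has been proved so far at high temperature or in one dimension. In the present contribution both restrictions are removed. We consider translation invariant lattices of $N$ spins in $d$ dimensions, with finite range interactions and non degenerate transition frequencies. We prove that an ensemble thermalizes whenever its mean populations have nearly minimal free energy density and its members either obey an area law or are prepared by circuits of depth $o((N/\ln N)^{1/(d+1)})$. No decay of correlations is assumed, so that critical points are included. At phase coexistence the subsystems approach the set of equilibrium states. Suitable ensembles exist at every temperature, and they can be chosen out of equilibrium on every site. Finally we show that, wherever the equilibrium state is unique, all five thermodynamic requirements of Fresch and Moro are met by states entangled only within blocks whose side $\ell$ diverges arbitrarily slowly. Their entropy per site differs from the thermodynamic one by $O(1/\ell)$, and this order cannot be improved.

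## I. INTRODUCTION

The equilibrium properties of an isolated quantum system, once identified with time averages, are determined by the populations of the energy eigenstates. These are constants of motion, and the dynamics gives no rule for choosing them. Fresch and Moro [1] therefore proposed to describe the populations by a statistical ensemble, and to accept an ensemble only if it passes five tests of agreement with macroscopic thermodynamics. One of their candidates is the Random Pure State Ensemble (RPSE), the uniform distribution on the wavefunctions below an energy cut-off. Its subsystems are governed by canonical typicality [2,3], which has since been established for interacting lattices by Müller et al. [4], with finite size bounds by Brandão and Cramer [5].

These results concern states of a rather special kind. A random wavefunction is entangled throughout the system, it is locally thermal before any evolution takes place, and it cannot be produced by a local dynamics in a reasonable time [6]. It is natural to ask whether thermodynamics also emerges from states which can be prepared and which start out of equilibrium. Two general tools are available. Time fluctuations are small when many levels are populated [7], and most eigenstates of a translation invariant system are locally thermal [8]. The difficulty is to show that simple states do populate enough of the right levels. This is an assumption in Ref. [4], where nearly maximal population entropy is required. Other approaches also put conditions on the energy distribution, or else modify the Hamiltonian [9].

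The difficulty was overcome for random product states at infinite temperature by Huang and Harrow, and Huang later obtained their equilibration at high temperature [10]. The closest precedent of our analysis is the work of Pilatowsky-Cameo and Choi [11]. They proved that maximally entropic ensembles of states of subpolynomial circuit depth thermalize above a threshold temperature, with an error $O(N^{-1/2+\delta})$. Their argument needs a finite correlation length, and an ensemble whose mean density matrix is close to the Gibbs state in trace norm. Such an ensemble is supplied by the separability of high temperature Gibbs states [12]. They left lower temperatures as an open problem, which they connected with the decomposition of the Gibbs state into shallow states. Decompositions of this kind have recently been found for spin chains, and have extended the theorem to all temperatures in one dimension [13]. To our knowledge the problem has remained open for $d\ge2$, where phase transitions occur.

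Here we show that neither the decomposition of the Gibbs state nor the decay of correlations is needed. It is enough that the excess of free energy per site vanishes, a condition which can be met at any temperature. The main new ingredient is a bound on the spreading of the populations which holds in any phase and for circuits of polynomial depth. We then complete the programme of Ref. [1] for weakly entangled states, by exhibiting an ensemble whose population entropy also takes the thermodynamic value.

In Section II we specify the system and its equilibrium properties. In Section III the ensembles are introduced. The results are stated and discussed in Section IV, and their proofs are given in the Appendices.

## II. EQUILIBRIUM PROPERTIES FROM THE DYNAMICS OF A SPIN LATTICE

### A. The isolated system and its time averages

We consider $N=L^d$ spins, each with $q\ge2$ states, on a periodic cubic lattice, and we set $k_B=\hbar=1$. The Hamiltonian is

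$$H=H_0+W,\qquad H_0=\sum_x h_x. \tag{1}$$

The $h_x$ are the translates of a fixed Hermitian operator of norm at most one, acting on a cube of $m=\ell_0^d$ sites. We take $L\ge2\ell_0$ and exclude the trivial case in which $H_0$ is a multiple of the identity. The term $W$, which may vanish, is any translation invariant Hermitian operator with $\|W\|\le1$.

Let $E_n$ and $|e_n\rangle$ be the eigenvalues and eigenvectors of $H$. As in Refs. [7,10,11,13], we assume that the levels and the transition frequencies $E_n-E_{n'}$, $n\ne n'$, are non degenerate. This is weaker than the rational independence assumed in Ref. [1]. It can always be realized by an arbitrarily small $W$, diagonal in a common eigenbasis of $H_0$ and of the translations, with independent uniformly distributed entries. Because the levels are simple, each $|e_n\rangle$ is translation invariant up to a phase.

A wavefunction $\psi$ has populations $P_n=|\langle e_n|\psi\rangle|^2$. They determine its expectation energy, its entropy and its inverse participation ratio,

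$$E=\sum_nP_nE_n,\qquad S=-\sum_nP_n\ln P_n,\qquad I=\sum_nP_n^2. \tag{2}$$

An over-bar denotes the asymptotic time average. For an observable $A$, with $a(t)=\langle\psi(t)|A|\psi(t)\rangle$, the spectral assumption gives [1,7]

$$\bar a=\sum_nP_nA_{nn},\qquad \overline{(a-\bar a)^2}=\sum_{n\ne n'}|A_{nn'}|^2P_nP_{n'}\le\|A\|^2I, \tag{3}$$

where we have used $2P_nP_{n'}\le P_n^2+P_{n'}^2$. The reduced density matrix of a fixed finite set of sites $X$ is denoted by $\mu(t)$.

### B. Connections with the thermodynamic limit

We shall use the following standard facts [14]. With $Z(\beta)=\mathrm{Tr}\,e^{-\beta H}$, the limit $\Phi(\beta)=\lim N^{-1}\ln Z(\beta)$ exists, does not depend on $W$ or on the boundary conditions, and is strictly convex. For an energy density $u$ strictly between its ground state value $u_0$ and its infinite temperature value $u_\infty$, the thermodynamic entropy density is

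$$s(u)=\min_{\beta>0}\,[\Phi(\beta)+\beta u]. \tag{4}$$

The minimizer $\beta(u)$ is unique, and $s$ is increasing, concave and differentiable, with $s'(u)=\beta(u)$.

The equilibrium states at inverse temperature $\beta$ are the translation invariant states of the infinite lattice with minimal free energy density. Their reductions to $X$ form a compact convex set $\mathcal G_\beta$. For an observable $A$ on $X$, with translates $A_x$, let

$$F_N(\lambda)=\frac1N\ln\mathrm{Tr}\exp\Big(-\beta H_0+\lambda\sum_xA_x\Big). \tag{5}$$

This function has a convex limit as $N\to\infty$. The right and left derivatives of the limit at $\lambda=0$ are the largest and the smallest equilibrium values of $A$, denoted by $a_+$ and $a_-$.

When the equilibrium state is unique, $\mathcal G_\beta$ contains a single matrix $\mu_\beta$, the limit of the reduced Gibbs state. In the presence of interactions this is the correct meaning of the canonical form of a subsystem [4].

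## III. STATISTICAL ENSEMBLES OF WEAKLY ENTANGLED STATES

By an ensemble we mean a probability distribution of the initial wavefunction, and hence of the populations. Its averages are denoted by $\langle\cdots\rangle$. We write $p_n=\langle P_n\rangle$ for the mean populations and $U=\langle E\rangle$ for the internal energy. Given $\beta>0$ and the Gibbs weights $g_n=e^{-\beta E_n}/Z$, the excess of free energy per site, in units of the temperature, is

$$\epsilon=\frac1N\sum_np_n\ln\frac{p_n}{g_n}\ \le\ \frac1N\Big[\ln Z+\beta U-S_{\rm vN}\big(\langle\,|\psi\rangle\langle\psi|\,\rangle\big)\Big]. \tag{6}$$

Here $S_{\rm vN}$ is the von Neumann entropy, and the inequality holds because it does not exceed the entropy of the diagonal elements. The condition $\epsilon\to0$ is very mild: it allows the distributions $p_n$ and $g_n$ to be almost disjoint.

The simplicity of the states can be measured in two ways. An ensemble has *depth* $D\ge1$ if each member is obtained from a reference product state $|0\cdots0\rangle$ by $D$ layers of gates. Each layer is made of arbitrary unitaries on disjoint sites or nearest neighbour pairs. Alternatively, for a cube $R$ of side $r$ with reduced density matrix $\mu_R$, one considers the initial entanglement per site

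$$\zeta=r^{-d}\,\langle S_{\rm vN}(\mu_R(0))\rangle. \tag{7}$$

An area law corresponds to $\zeta=O(1/r)$.

In order to construct examples, we divide the lattice into boxes $B$ with all sides between $\ell$ and $2\ell$, where $\ell=o(L)$. Let $H_B$ be the sum of the terms $h_x$ contained in $B$, and let

$$\rho_B=e^{-\beta H_B}/Z_B,\qquad \rho_{\rm bl}=\bigotimes_B\rho_B. \tag{8}$$

A *block ensemble* consists of products $\psi=\bigotimes_B\psi_B$, with independent factors whose mean density matrices are the $\rho_B$. Two choices will be of special interest.

1. *Minimally entangled block ensemble.* On each site one takes an orthonormal basis unbiased with respect to an eigenbasis of the one-site reduction of $\rho_B$. A configuration $z$ of the box in this basis is drawn with probability $\langle z|\rho_B|z\rangle$, and $\psi_B\propto\rho_B^{1/2}|z\rangle$. These are White's minimally entangled typical thermal states [15], taken box by box.

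2. *Random block ensemble.* One sets $\psi_B\propto\xi_B=\rho_B^{1/2}z_B$, where $z_B$ is a standard complex Gaussian vector whose distribution is reweighted by the factor $\|\xi_B\|^2$. This is the Scrooge, or GAP, distribution of $\rho_B$ [16]. With a single box, and with $\rho_B$ replaced by the normalized projector below an energy cut-off, one recovers the RPSE.

## IV. The Emergence of Thermal Behaviour and of Thermodynamic Properties

Hereafter $C$ denotes positive constants which do not depend on $N$, $D$, $r$, $\ell$ or the ensemble, and which may change from line to line.

### A. Spreading of the populations and thermalization

According to eq. (3), equilibration follows from the smallness of $I$. Our central estimate, derived in Appendices A and B, is the following.

**Theorem 1.** *For every $\beta>0$ there are constants $C$ and $r_0$, depending only on $d,q,m,\beta$, such that any ensemble of depth $D$ satisfies*

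$$\langle I\rangle\le C\Big[\epsilon+\frac{D\,(D^d+\ln N)\ln N}{N}\Big]. \tag{9}$$

*Moreover, for any ensemble and any cube of side $r\ge r_0$ with $q^{2r^d}\le\sqrt N$,*

$$\langle I\rangle\le C\Big[\epsilon+\zeta+e^{-r^d/C}+\frac{\ln N}{\sqrt N}\Big]. \tag{10}$$

The mechanism can be described simply. On the cube $R$, a weakly entangled state lies almost entirely in a subspace of small dimension. An eigenstate having a sizeable overlap with it is found in that subspace with sizeable probability. By translation invariance, the same is true on all the translates of $R$. Such a repetition is a large deviation of the Gibbs state at any temperature, and the subspaces to be considered are too few to compensate for its cost.

The use of translation invariance to control $I$ comes from Ref. [11], and is related to the entanglement of translation invariant eigenstates studied in Ref. [17]. The large deviation estimate takes the place of the finite correlation length assumed in Ref. [11].

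Let $\mathrm{dist}(\mu,\mathcal G_\beta)$ be the distance in trace norm. From Theorem 1 we obtain in Appendix C the thermalization of the subsystems.

**Theorem 2.** *Let $\beta>0$ be arbitrary, and consider a sequence of ensembles with $\epsilon\to0$ as $N\to\infty$. Then*

$$\langle\mathrm{dist}(\bar\mu,\mathcal G_\beta)\rangle\to0. \tag{11}$$

*Suppose in addition that $D^{d+1}\ln N=o(N)$, or that $\zeta\to0$ along a sequence of cubes with $r\to\infty$ and $q^{2r^d}\le\sqrt N$. Then*

$$\Big\langle\,\overline{\mathrm{dist}(\mu(t),\mathcal G_\beta)}\,\Big\rangle\to0. \tag{12}$$

*If, for a local observable $A$, the susceptibility $F_N''(\lambda)$ is bounded uniformly in $N$ on a neighbourhood of $\lambda=0$, then for any ensemble of depth $D$*

$$\Big\langle\,\overline{|a(t)-F_N'(0)|}\,\Big\rangle\le C\Big[\epsilon+\frac{D\,(D^d+\ln N)\ln N}{N}\Big]^{1/2}, \tag{13}$$

*where $F_N'(0)$ is the average of $A$ in the Gibbs state of $H_0$.*

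Eq. (11) is a variant of the known results [4,8] and is included for completeness. The new content is in eqs. (12) and (13). When the equilibrium state is unique, eq. (12) says that most members of the ensemble have $\mu(t)\simeq\mu_\beta$ at most times. It holds also at a critical point.

The susceptibility is bounded at high temperature, where the cluster expansion converges [14,18]. For a mixture of product states equal to the Gibbs state, eq. (13) then gives an error $O(N^{-1/2}\ln N)$. Thus the rate of Ref. [11] is sharpened in its own regime, while the admissible depth is raised from subpolynomial to polynomial.

It remains to verify that the hypotheses can be met at low temperature, and by states that are not already thermal. This is done in Appendix D.

**Theorem 3.** *Let $\beta>0$ and $d$ be arbitrary.*

*(i) Every block ensemble with $\ell\to\infty$ and $\ell^d=o(\ln N)$ satisfies eq. (12). In the minimally entangled block ensemble, the initial state $\mu_x(0)$ of every site satisfies*

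$$\langle\|\mu_x(0)-\tau\|_1\rangle\ge v\,e^{-\beta m/v},\qquad v=\frac{q-1}{q^2}, \tag{14}$$

*for every fixed density matrix $\tau$, whatever $\ell$ and $N$.*

*(ii) Let $D\to\infty$, however slowly, with $D^{d+1}\ln N=o(N)$. Among the ensembles of depth $D$ with $U=\sum_ng_nE_n$, any one that maximizes the von Neumann entropy of its mean density matrix satisfies eq. (12).*

The ensembles in (ii) are the maximally entropic ensembles of Ref. [11]. The threshold temperature in the main theorem of that work therefore disappears as soon as the depth is allowed to diverge.

### B. The thermodynamic requirements

The conditions of Ref. [1] concern the isolated system as a whole, besides its subsystems. They can be summarized as follows.

1) The standard deviations $\sigma_S$ and $\sigma_E$ are negligible with respect to the ranges of $S$ and $E$.

2) $\langle S\rangle$ is an increasing function of $U$, whose slope does not increase.

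3) $\langle S\rangle$ and $U$ are extensive.

4) $\bar\mu$ is typical and has the canonical form.

5) The temperature of this canonical form is the inverse of the slope in 2).

Thermalization alone does not guarantee them, as the example below will show. They are, however, satisfied by the random block ensemble (Appendix D).

**Theorem 4.** *Let $u_0<u<u_\infty$, $\ell\to\infty$ and $\ell=o(L)$. Consider the random block ensemble, with the temperature in eq. (8) adjusted so that $\sum_B\mathrm{Tr}(\rho_BH_B)=uN$. Then*

$$\Big|\frac UN-u\Big|\le\frac C\ell,\qquad \Big|\frac{\langle S\rangle}N-s(u)\Big|\le\frac C\ell,\qquad \frac{\sigma_E}N\to0,\qquad\frac{\sigma_S}N\to0, \tag{15}$$

*and eq. (11) holds with $\beta=s'(u)$. Hence, in the thermodynamic limit, requirements 1)–3) are satisfied at every such $u$. Requirements 4) and 5) are satisfied whenever the equilibrium state at $\beta=s'(u)$ is unique.*

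The nearly maximal population entropy assumed in Ref. [4] is thus a typical property of states whose entanglement has an arbitrarily slowly growing range. No information on the eigenvectors of $H$ enters the proof of eq. (15).

### C. Accuracy of the bounds

The orders of magnitude are tested in Appendix E on the spin 1/2 chain with $h_x=-\sigma^z_{x-1}\sigma^x_x\sigma^z_{x+1}$ and a small generic $W$. In this model, for $\ell\ge2$, *every* product of block states with $u=\langle\psi|H_0|\psi\rangle/N\le-3/4$ has

$$S\le Ns(u)-\frac N{32\,\ell}+\ln N. \tag{16}$$

The order $1/\ell$ of the entropy error in eq. (15) is therefore the best that block states can achieve in general, and the divergence of $\ell$ is necessary.

The same model admits, at any $\beta$, an ensemble of bounded depth with $\epsilon=O(N^{-2})$ for which $I\ge1/N$ and the left side of eq. (13) is at least of order $N^{-1/2}$. For bounded depth, the dependence on $N$ in eqs. (9) and (13) is then optimal up to the logarithms. This ensemble thermalizes, although its entropy is at most $\ln N$.

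## V. Summary and Conclusion

We have shown that the thermodynamic description of an isolated spin lattice does not need the highly entangled wavefunctions of the RPSE. Two properties of an ensemble suffice for thermalization at any temperature and in any dimension: its states are weakly entangled, and its mean populations have nearly minimal free energy density. Such ensembles always exist. With a suitable distribution inside blocks of diverging size, the entropy of the populations also becomes the thermodynamic one.

The scope of the analysis should be kept in mind. The non degeneracy of the spectrum and of the transition frequencies remains an assumption on $H$, and the infinite time averages give no relaxation time. At phase coexistence we locate the subsystem near $\mathcal G_\beta$, without determining which mixture of phases is realized. Finally, our low temperature examples have diverging depth. Whether an exact decomposition of the Gibbs state into shallow states exists for $d\ge2$ is a separate question, which the present argument avoids.

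## Appendix A: Probability of small subspaces in the Gibbs state

Let $\rho_0=e^{-\beta H_0}/Z_0$, and define

$$c=e^{-4\beta m-1},\qquad\theta=\min\Big\{1,\frac1{4m^2\beta}\Big\},\qquad\gamma=\frac\theta{1+\theta}.$$

In this appendix $X$ is an arbitrary set of sites, and $b$ is the number of terms $h_x$ whose cube meets both $X$ and its complement. We show that every projector $\Pi$ on the Hilbert space of $X$ satisfies

$$\mathrm{Tr}(\rho_0\Pi)\le\Big(e^{3\beta b-c|X|}\,\mathrm{rank}\,\Pi\Big)^\gamma. \tag{A1}$$

Write $H_0=H'+V$ with $H'=H_X+H_{X^c}$, where $V$ collects the $b$ crossing terms. Let $\rho'=e^{-\beta H'}/Z'=\rho_X\otimes\rho_{X^c}$.

We first bound the largest eigenvalue of $\rho_X$. Take a ground state of $H_X$, of energy $E_X$, and replace each spin independently by the maximally mixed state with probability $\alpha=2c<1$. There are at most $|X|$ terms in $H_X$, and the mean value of each changes by at most $2m\alpha$.

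By King's theorem [19], the minimal output entropy of a product of depolarizing channels is the sum of the individual minima. The resulting state therefore has an entropy per site of at least $(q-1)(\alpha/q)\ln(q/\alpha)\ge(\alpha/2)\ln(2/\alpha)$. The Gibbs variational principle gives

$$-\ln\|\rho_X\|=\ln\mathrm{Tr}\,e^{-\beta H_X}+\beta E_X\ge|X|\Big(\frac\alpha2\ln\frac2\alpha-2\beta m\alpha\Big)=c|X|. \tag{A2}$$

Consequently $\mathrm{Tr}(\rho'\Pi)\le e^{-c|X|}\,\mathrm{rank}\,\Pi$.

Next we compare $\rho_0$ with $\rho'$ by the usual expansion in imaginary time [20]. A $(j-1)$-fold commutator of local terms with $h_x$ acts on at most $jm$ sites, and so it meets at most $jm^2$ terms of $H'$. The $k$-fold commutator of $H'$ with $h_x$ thus has norm at most $(2m^2)^kk!$. Summing the series, $\|e^{-yH'}Ve^{yH'}\|\le2b$ for $0\le y\le1/(4m^2)$.

The operator $G(y)=e^{-yH_0}e^{yH'}$ obeys $dG/dy=-G\,e^{-yH'}Ve^{yH'}$, whence $\|G(\theta\beta)\|\le e^{2\theta\beta b}$. Since $Z'/Z_0\le e^{\beta b}$, we find

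$$\mathrm{Tr}\big(\rho_0^{1+\theta}\rho'^{-\theta}\big)\le\big\|\rho_0^\theta\rho'^{-\theta}\big\|\le e^{3\theta\beta b}. \tag{A3}$$

For $0<\theta\le1$ the left side does not increase when the same quantum channel is applied to both states [21]. Applying the measurement $\{\Pi,1-\Pi\}$ and keeping one term, we obtain

$$[\mathrm{Tr}(\rho_0\Pi)]^{1+\theta}\,[\mathrm{Tr}(\rho'\Pi)]^{-\theta}\le e^{3\theta\beta b}.$$

Together with eq. (A2), this proves eq. (A1).

## Appendix B: Derivation of the bounds on the populations

For any real numbers $y_n$, Jensen's inequality gives $\sum_np_ny_n\le N\epsilon+\ln\sum_ng_ne^{y_n}$. Let $\mathcal Y$ be a finite family of Hermitian operators, and take $y_n=\max_{Y\in\mathcal Y}Y_{nn}$. By the Peierls inequality, $\sum_ne^{-\beta E_n+Y_{nn}}\le\mathrm{Tr}\,e^{-\beta H+Y}$. The removal of $W$ changes the logarithm of this trace, and that of $Z$, by at most $\beta$. Therefore

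$$\sum_np_n\max_{Y\in\mathcal Y}Y_{nn}\le N\epsilon+2\beta+\ln\sum_{Y\in\mathcal Y}\frac{\mathrm{Tr}\,e^{-\beta H_0+Y}}{Z_0}. \tag{B1}$$

Let $R$ be a cube of side $r\le L$. At most $b_0r^{d-1}$ terms cross its boundary, with $b_0=2d\ell_0m$. We take $r\ge r_0=12\beta b_0/c$, and call a projector $\pi$ on $R$ *thin* if its rank is at most $e^{cr^d/2}$.

The lattice contains $M=\lfloor L/r\rfloor^d\ge N/(2r)^d$ disjoint translates of $R$. Let $\pi_1,\dots,\pi_M$ be the corresponding translates of a thin projector. For a set $J$ of these cubes we apply eq. (A1) to their union, for which $3\beta b\le c|J|r^d/4$. The result is

$$\mathrm{Tr}\Big(\rho_0\prod_{j\in J}\pi_j\Big)\le e^{-2\lambda|J|},\qquad\lambda=\frac{\gamma c\,r^d}8. \tag{B2}$$

The $\pi_j$ commute. With $Y=\lambda\sum_j\pi_j$, the Golden–Thompson inequality yields

$$\frac{\mathrm{Tr}\,e^{-\beta H_0+Y}}{Z_0}\le\sum_J(e^\lambda-1)^{|J|}\,\mathrm{Tr}\Big(\rho_0\prod_{j\in J}\pi_j\Big)\le(1+e^{-\lambda})^M\le e^{Me^{-\lambda}}. \tag{B3}$$

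The translation invariance of the eigenvectors gives $Y_{nn}=\lambda M\pi_{nn}$, and $\lambda M\ge N/C$. For any finite family $\mathcal F$ of thin projectors, eqs. (B1) and (B3) then imply

$$\sum_np_n\max_{\pi\in\mathcal F}\pi_{nn}\le C\Big[\epsilon+\frac{1+\ln|\mathcal F|}N+e^{-\lambda}\Big]. \tag{B4}$$

For a given $\psi$, choose $\pi\in\mathcal F$ minimizing $\|(1-\pi)\psi\|^2$, and call the minimum $\eta(\psi)$. From $|\langle e_n|\psi\rangle|\le\|\pi e_n\|+\|(1-\pi)\psi\|$ we get $P_n\le2\pi_{nn}+2\eta(\psi)$. We multiply by $P_n$, bound $\pi_{nn}$ by its maximum over $\mathcal F$, sum over $n$ and average over the ensemble:

$$\langle I\rangle\le C\Big[\epsilon+\frac{1+\ln|\mathcal F|}N+e^{-\lambda}+\langle\eta\rangle\Big]. \tag{B5}$$

It remains to choose $\mathcal F$. We use the volume bound by which a subset of the unit ball of a real normed space of dimension $k$ contains a $\delta$-net with at most $(3/\delta)^k$ elements, for $\delta\le1$.

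*States of depth $D$.* Take $r=\lceil C_1(D+(\ln N)^{1/d})\rceil$, with $C_1$ so large that

$$r\ge r_0,\qquad \lambda\ge\ln N,\qquad r\ge4dD\ln q/c>2D.$$

If $r>L$, eq. (9) is trivial for a suitable $C$, since $I\le1$. Otherwise let $R'$ be the cube of side $r-2D$ concentric with $R$. For $\psi=\mathcal U|0\cdots0\rangle$, set

$$\pi=\mathcal U\big(|0\cdots0\rangle\langle0\cdots0|_{R'}\otimes1\big)\mathcal U^\dagger. \tag{B6}$$

Then $\pi\psi=\psi$. Each layer enlarges the support by at most one site in each direction. Hence $\pi$ acts on $R$, and it is unchanged if all the gates not contained in $R$ are deleted. Its rank on $R$ is $q^{r^d-(r-2D)^d}\le q^{2dDr^{d-1}}$, so that it is thin.

At most $Dr^d$ gates remain, with at most $(2d+1)^{Dr^d}$ arrangements. Replace each gate by an element of a net of precision $1/(Dr^dN)\ge N^{-3}$ in operator norm. This changes $\pi$ by at most $2/N$ and preserves its rank. The projectors so obtained form a family with $\ln|\mathcal F|\le CDr^d\ln N$ and $\eta\le4/N^2$. Since $r^d\le C(D^d+\ln N)$, eq. (B5) gives eq. (9).

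*States of small entanglement.* Let $\pi$ project on the eigenvectors of $\mu_R(0)$ with eigenvalue at least $e^{-cr^d/2}$. It is thin, and Markov's inequality gives

$$\|(1-\pi)\psi\|^2\le\frac{2S_{\rm vN}(\mu_R(0))}{cr^d}.$$

Take for $\mathcal F$ a $1/N$-net of the set of all thin projectors. Then $\ln|\mathcal F|\le2q^{2r^d}\ln(3N)\le2\sqrt N\ln(3N)$ and $\langle\eta\rangle\le4\zeta/c+2/N^2$. Now eq. (B5) gives eq. (10), and Theorem 1 is proved.

## Appendix C: Derivation of the thermal values

The first step follows the large deviation approach of Mori [8]. Let $A$ be an observable on $X$ with $\|A\|\le1$, and let $\lambda>0$. We apply eq. (B1) to the three operators

$$0,\qquad \lambda\sum_x(A_x-a_+),\qquad \lambda\sum_x(a_--A_x).$$

By translation invariance, the largest of their diagonal elements is $\lambda N\,\mathrm{dist}(A_{nn},[a_-,a_+])$. The distance from an interval is a convex function, and $\bar a=\sum_nP_nA_{nn}$. Hence

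$$\langle\mathrm{dist}(\bar a,[a_-,a_+])\rangle\le\frac1\lambda\Big[\epsilon+\frac{2\beta+\ln3}N+\Gamma_N(\lambda)\Big], \tag{C1}$$

where

$$\Gamma_N(\lambda)=\max\{0,\ F_N(\lambda)-F_N(0)-\lambda a_+,\ F_N(-\lambda)-F_N(0)+\lambda a_-\}.$$

By the characterization of $a_\pm$ in Section II B, $\lim_N\Gamma_N(\lambda)=o(\lambda)$. Letting first $N\to\infty$ and then $\lambda\to0$, we conclude that the left side of eq. (C1) vanishes. Furthermore, by eq. (3),

$$\big\langle\,\overline{|a(t)-\bar a|}\,\big\rangle\le\langle I\rangle^{1/2}, \tag{C2}$$

which vanishes under either of the additional hypotheses, by Theorem 1.

Since $\mathcal G_\beta$ is compact and convex, duality gives

$$\mathrm{dist}(\mu,\mathcal G_\beta)=\max_{\|A\|\le1}\,[\mathrm{Tr}(\mu A)-a_+(A)].$$

The maximum can be restricted to a finite $\delta$-net of observables with an error of at most $2\delta$. Applying eqs. (C1) and (C2) to each element of the net, and then letting $\delta\to0$, we obtain eqs. (11) and (12).

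Eq. (C1) remains valid with both $a_\pm$ replaced by $F_N'(0)$. If $F_N''\le\chi$ for $|\lambda|\le\lambda_0$, then $\Gamma_N(\lambda)\le\chi\lambda^2/2$ on that interval. We choose $\lambda=(\epsilon+1/N)^{1/2}$; if this exceeds $\lambda_0$, eq. (13) is trivial. The right side of eq. (C1) is then at most $C(\epsilon+1/N)^{1/2}$. Together with eqs. (C2) and (9), this proves eq. (13) and completes the proof of Theorem 2.

## Appendix D: Properties of the block ensembles

At most $b_0N/\ell$ terms of $H_0$ are not contained in a box, so that $\|H-\sum_BH_B\|\le CN/\ell$. As in the classical proof of the existence of the thermodynamic limit [14], it follows that

$$\Big|\sum_B\ln Z_B-\ln Z\Big|\le\frac{C\beta N}\ell,\qquad\Big|\sum_B\ln Z_B-N\Phi(\beta)\Big|\le\frac{C\beta N}\ell. \tag{D1}$$

The second bound is obtained by tiling an arbitrarily large lattice with copies of each box. Since $S_{\rm vN}(\rho_{\rm bl})=\sum_B[\ln Z_B+\beta\,\mathrm{Tr}(\rho_BH_B)]$, we also have

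$$S_{\rm vN}(\rho_{\rm bl})\ge\ln Z(\beta)+\beta\,\mathrm{Tr}(\rho_{\rm bl}H)-C\beta N/\ell. \tag{D2}$$

*Proof of Theorem 3(i).* Eqs. (6) and (D2) give $\epsilon\le C/\ell$. Take $r=\lfloor(\ln N/(4\ln q))^{1/d}\rfloor$. Only the boxes cut by the boundary of $R$ contribute to $S_{\rm vN}(\mu_R(0))$, so that $\zeta\le4d\ell\ln q/r\to0$. Theorem 2 therefore applies.

To prove eq. (14), let $A$ be the projector on one of the chosen basis vectors of the site $x\in B$, minus $1/q$. The choice of the basis gives $\mathrm{Tr}(\rho_BA)=0$ and $\mathrm{Tr}(\rho_BA^2)=v$. Each configuration $|z\rangle$ is an eigenvector of $A$, with an eigenvalue $A(z)$ of modulus at most one and of zero ensemble mean. Hence

$$\langle\|\mu_x(0)-\tau\|_1\rangle\ge\big\langle A(z)\,\mathrm{Tr}[(\mu_x(0)-\tau)A]\big\rangle=\mathrm{Tr}\big(A\rho_B^{1/2}A\rho_B^{1/2}\big). \tag{D3}$$

In an eigenbasis of $H_B$, with eigenvalues $\varepsilon_j$, the last trace equals

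$$\sum_{j,k}(\rho_B)_{jj}\,|A_{jk}|^2\,e^{-\beta(\varepsilon_k-\varepsilon_j)/2}.$$

The weights $(\rho_B)_{jj}|A_{jk}|^2$ add up to $v$. The sum of $\varepsilon_k-\varepsilon_j$ with these weights is $\mathrm{Tr}(\rho_BA[H_B,A])\le2m$. Jensen's inequality gives eq. (14).

*Proof of Theorem 3(ii).* Any state of a box can be prepared with a depth depending only on $\ell$, by the exact universality of two-site gates [22]. We can therefore let $\ell\to\infty$ so slowly that the block states have depth at most $D$.

Consider $\rho_{\rm bl}$ at an inverse temperature $\beta'$. By eq. (D1) and convexity, the limit points of its energy density are subgradients of $\Phi$ at $\beta'$, with the sign reversed. The same holds for the Gibbs state. Since $\Phi$ is strictly convex, for large $N$ the energy $\mathrm{Tr}(\rho_{\rm bl}H)$ exceeds $U=\sum_ng_nE_n$ at $\beta'=\beta/2$ and is smaller than $U$ at $\beta'=2\beta$. It thus equals $U$ at some intermediate $\beta'$.

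For this choice, eq. (D2) and the Gibbs variational principle give

$$S_{\rm vN}(\rho_{\rm bl})\ge\ln Z(\beta')+\beta'U-\frac{CN}\ell\ge\ln Z(\beta)+\beta U-\frac{CN}\ell. \tag{D4}$$

The maximizing ensemble has at least this entropy. By eq. (6) it has $\epsilon\le C/\ell$, and Theorem 2 applies.

*Proof of Theorem 4.* Put $\beta=\beta(u)$. By eq. (D1), the convex function $N^{-1}\sum_B\ln Z_B(\beta')+\beta'u$ converges locally uniformly to $\Phi(\beta')+\beta'u$. For large $\ell$ it therefore has a minimizer $\beta'$, which tends to $\beta$. The stationarity condition is $\sum_B\mathrm{Tr}(\rho_BH_B)=uN$, so that the prescribed block temperature exists and $|U-uN|\le CN/\ell$. Eqs. (4) and (D1) give

$$S_{\rm vN}(\rho_{\rm bl})\ge Ns(u)-\frac{CN}\ell,\qquad\ln Z(\beta)+\beta U\le Ns(u)+\frac{CN}\ell. \tag{D5}$$

By eq. (6), $\epsilon\le C/\ell$, and eq. (11) follows from Theorem 2.

We now bound the entropy of the individual states. The fourth moment estimate below is a block version of the one used for product states in Ref. [10]. Let $M\le N/\ell^d$ be the number of boxes, and let $\mathbb E$ denote the Gaussian average without reweighting. Put

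$$\xi=\bigotimes_B\xi_B,\qquad w=\|\xi\|^2,\qquad y_n=|\langle e_n|\xi\rangle|^2.$$

Then $\mathbb Ew=1$, $\mathbb Ey_n=p_n$ and $P_n=y_n/w$, while ensemble averages are Gaussian averages with the weight $w$. Thus

$$\langle S\rangle=\mathbb E(w\ln w)-\sum_n\mathbb E(y_n\ln y_n)\ge-\sum_np_n\ln\frac{\mathbb Ey_n^2}{p_n}, \tag{D6}$$

where Jensen's inequality has been used for both terms.

For a standard complex Gaussian vector, $\mathbb E(|z_B\rangle\langle z_B|)^{\otimes2}$ is the identity plus the swap operator, and it has norm 2. We have $y_n=|\langle f_n|\bigotimes_Bz_B\rangle|^2$ with $f_n=\rho_{\rm bl}^{1/2}e_n$ and $\|f_n\|^2=p_n$. It follows that $\mathbb Ey_n^2\le2^Mp_n^2$, and

$$\langle S\rangle\ge-\sum_np_n\ln p_n-M\ln2\ge S_{\rm vN}(\rho_{\rm bl})-M\ln2. \tag{D7}$$

For each state, $\Delta=\ln Z(\beta)+\beta E-S=\sum_nP_n\ln(P_n/g_n)$ is non negative. Eqs. (D5) and (D7) then give both $|\langle S\rangle-Ns(u)|\le CN/\ell$ and $\langle\Delta\rangle\le CN/\ell$.

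Finally, $E$ differs by at most $CN/\ell$ from a sum of $M$ independent terms, each bounded by $(2\ell)^d$. Therefore

$$\sigma_E\le C\big(\sqrt{N\ell^d}+N/\ell\big)=o(N).$$

It follows that $\langle|S-\langle S\rangle|\rangle\le\beta\sigma_E+2\langle\Delta\rangle=o(N)$. Since $0\le S\le N\ln q$, also $\sigma_S=o(N)$. The ranges of $E$ and $S$ over the Hilbert space are of order $N$, which gives requirement 1). Requirements 2) and 3) follow from eq. (15) and the properties of $s(u)$, and requirements 4) and 5) from eq. (11).

## Appendix E: The cluster chain

Let $K_x=\sigma^z_{x-1}\sigma^x_x\sigma^z_{x+1}$ and $H_0=-\sum_xK_x$. The $K_x$ commute, and each sequence $k$ of their eigenvalues $k_x=\pm1$ labels exactly one joint eigenvector. These are the cluster state and its images under local $\sigma^z$ operators, all of depth at most four. The translations permute them within orbits of at most $N$ elements.

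We take $W$ diagonal in the basis of the Bloch combinations of each orbit, with independent entries uniform in $[0,1/N]$. Almost surely the eigenvalues of $H$ are rationally independent, and its eigenvectors are these Bloch combinations. The entropy density $s(u)$ is the binary entropy of $(1+u)/2$, so that $s''\le-1$.

For any $\psi$ let $u_x=-\langle\psi|K_x|\psi\rangle$, whose average over the sites is $u$. The entropy $S$ exceeds that of the distribution on the orbits by at most $\ln N$. The latter is at most the entropy of the distribution of $k$, which is subadditive. Hence

$$S\le\sum_xs(u_x)+\ln N\le Ns(u)-\frac12\sum_x(u_x-u)^2+\ln N. \tag{E1}$$

Suppose that $\psi$ is a product of block states, with a cut between $x$ and $x+1$. Across this cut,

$$K_x=(\sigma^z_{x-1}\sigma^x_x)\otimes\sigma^z_{x+1},\qquad K_{x+1}=\sigma^z_x\otimes(\sigma^x_{x+1}\sigma^z_{x+2}).$$

The two left factors anticommute and square to one, so that the squares of their expectation values add up to at most one. The same is true of the two right factors. By the Cauchy–Schwarz inequality, $u_x+u_{x+1}\ge-1$.

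For $u\le-3/4$ this implies $(u_x-u)^2+(u_{x+1}-u)^2\ge1/8$. There are at least $N/(2\ell)$ cuts, involving disjoint pairs of sites, and eq. (E1) gives eq. (16).

Consider now the ensemble of the joint eigenvectors, drawn with their weights in $\rho_0$. By eq. (6), $\epsilon\le2\beta\|W\|/N\le2\beta/N^2$. Each member populates at most $N$ levels, so that $I\ge1/N$ and $S\le\ln N$. For $A=K_0$ the susceptibility is bounded and $\bar a=N^{-1}\sum_xk_x$. This is an average of independent signs of mean $\tanh\beta=F_N'(0)$, and its mean absolute deviation is of order $N^{-1/2}$. The left side of eq. (13) is at least this deviation.
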